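# Nemhauser–Trotter for bounded-degree deletion: a short proof for d ≤ 1, and equivalence with P = NP for d ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao (arXiv:1601.00164) states a Nemhauser–Trotter theorem with a linear size bound for deleting vertices to reach maximum degree d, for every fixed d. We give a one-page proof for d ≤ 1 at full strength, improving his constant for d = 1 from 13 to 11. For d ≥ 2 we do not prove his statement. Instead we show that it implies P = NP, and we give an unconditional counterexample to the decomposition theorem on which its proof rests. Our one-page argument also gives corrected bounds for d ≥ 2, which are nearly optimal unless P = NP.

## 1. Introduction

Fix an integer d ≥ 0. A *solution* of a graph G = (V,E) is a set D ⊆ V such that G − D has maximum degree at most d. Equivalently, D meets every *obstruction*, that is, every subgraph K₁,d₊₁. Let α(G) be the minimum size of a solution, and let n = |V| and m = |E|. Implied constants may depend on d.

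For disjoint sets C, I ⊆ V, call R = G − (C ∪ I) the *residual graph*. The pair (C,I) is *valid* if K ∪ C is a minimum solution of G for every minimum solution K of R.

### Previous results

Write k = α(R).

- For d = 0, Nemhauser and Trotter [8] compute a valid pair with |V(R)| ≤ 2k.
- Fellows, Guo, Moser and Niedermeier [4] obtain 15k for d = 1, and O(k^{1+ε}) for d ≥ 2 and any fixed ε > 0. Their conference paper [3] claimed a linear bound for all d, with an incomplete proof.
- Kernels with 5k vertices for d = 1 and 37k vertices for d = 2 are reported by Xiao and Kou [11] and by Chen et al. [2], respectively.

The main theorem of Xiao [10, Theorem 3] is the following statement.

> **X(d).** A valid pair with |V(R)| ≤ (d³ + 4d² + 5d + 3)k can be computed in time O(n^{5/2}m).

I know of no later simplification or correction of its proof.

### New results

**Theorem 1.** For every fixed d, one can compute in time O(n^{5/2}m) a valid pair with |V(R)| ≤ f_d(k), where

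$$f_0(k)=3k,\qquad f_1(k)=11k,\qquad f_2(k)=O(k\log k),\qquad f_d(k)=k\,2^{O(\sqrt{\log k})}\quad(d\ge3).$$

This proves X(0) and X(1), whose constants are 3 and 13. For d ≥ 2 it improves the bound of [4] but falls short of X(d). The next theorem shows that this is unavoidable unless P = NP.

**Theorem 2.** Fix d ≥ 2. Let g ≥ 1 be a nondecreasing function with g(k) = o(log k / log log k) if d = 2, and g(k) = 2^{o(√log k)} if d ≥ 3. A valid pair with |V(R)| ≤ k·g(k) can be computed in polynomial time if and only if P = NP.

Taking g constant, **X(d) implies P = NP for each d ≥ 2.** If P ≠ NP, Theorem 1 is optimal up to a factor O(log log k) for d = 2, and up to the constant in the exponent for d ≥ 3.

Section 2 proves Theorem 1. Sections 3 and 4 prove Theorem 2. Section 5 locates the error in [10] and can be read independently.

### What is simpler, and what is borrowed

The proof of Theorem 1 consists of one marking loop and one inequality, (1) below. It does not need the re-packing step of [10], its four-part decomposition, or its repair phase for "bad" vertices with the accompanying termination and counting arguments.

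The marking loop is a variant of the one in [3]. As I recall, using larger stars for a limited number of rounds is also the idea behind the O(k^{1+ε}) bound in [4]. Counting the stars with d + 1 leaves separately comes from [10]. Lemma 3 is a standard form of the expansion lemma (see [5]). The list pruning in Section 4 comes from work on membership-comparable sets [1, 9].

Apart from the Cook–Levin theorem, only two results are used without proof:

- Maximum bipartite matching takes time O(√n·m) [6].
- For every fixed d, deciding whether α(G) is at most a given integer is NP-hard [7].

## 2. Proof of Theorem 1

**Lemma 3.** Let A and B be disjoint vertex sets, and let q ≥ 1. There are disjoint stars, one centred at each vertex of A and each with between 0 and q leaves, all in B, and there is a set A′ ⊆ A, such that:

- every star centred in A′ has exactly q leaves;
- every neighbour of A∖A′ in B is a leaf of a star centred in A∖A′.

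*Proof.* Choose the stars to maximize the total number of leaves. This is a bipartite matching problem with q copies of each vertex of A. Draw an arc x → x′ when x is adjacent to a leaf of x′. Let A∖A′ be the set of centres reachable from a centre with fewer than q leaves.

If a reachable centre had a neighbour in B that is not a leaf, shifting leaves back along a directed path would increase the total. So every such neighbour is a leaf, and its centre is reachable. ∎

### The loop

Write α = α(G). Let X be the vertex set of a maximal family of disjoint obstructions, and let Y = V∖X. Then |X| ≤ (d+2)α, and G[Y] has maximum degree at most d.

Fix q > d, and start with C₀ = X, M₀ = ∅ and I₀ = Y. In round i ≥ 1, apply Lemma 3 with A = C_{i−1} and B = I_{i−1}, and set:

- C_i = A′;
- L_i = the set of leaves of the stars centred in C_{i−1}∖C_i;
- M_i = the closed neighbourhood of M_{i−1} ∪ L_i in G[Y];
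- I_i = Y∖M_i.

### Validity

*No obstruction of G − C_i meets I_i.* For i = 0 there is no such obstruction. For i ≥ 1, Lemma 3 and induction show that all neighbours of X∖C_i in Y lie in M_{i−1} ∪ L_i. An obstruction of G − C_i contains a vertex of X∖C_i, so its centre lies in X∖C_i or in M_{i−1} ∪ L_i. In both cases its vertices in Y lie in M_i.

Hence K ∪ C_i is a solution of G whenever K is a solution of R_i = G − (C_i ∪ I_i).

Fix a minimum solution D of G, and put a_i = |C_i∖D| and b_i = |D ∩ I_i|. The set D∖(C_i ∪ I_i) is a solution of R_i. So every minimum solution K of R_i satisfies

$$\alpha\le |K\cup C_i|\le \alpha+a_i-b_i .$$

Thus b_i ≤ a_i, and **(C_i, I_i) is valid if b_i = a_i.**

The vertices of C_{i+1}∖D are centres of disjoint stars with q leaves in I_i. At least q − d leaves of each such star lie in D. Therefore

$$(q-d)\,a_{i+1}\ \le\ b_i\ \le\ a_i. \tag{1}$$

### Size

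We have V(R_i) ⊆ X ∪ M_i. Every vertex of M_i is within distance i of L = L₁ ∪ … ∪ L_i in G[Y]. The stars that define L are pairwise disjoint and have their centres in X.

**Case d ≤ 1.** Take q = d + 1, and stop at the first i with C_{i+1} = C_i. Then i ≤ |X|, and (1) gives b_i = a_i.

At most α of the disjoint stars defining L have d + 1 leaves, so |L| ≤ d|X| + α ≤ (d+1)²α. Each component of G[Y] has at most d + 1 vertices. Hence

$$|V(R_i)|\le\big(d+2+(d+1)^3\big)\alpha ,$$

which is 3α for d = 0 and 11α for d = 1.

**Case d ≥ 2.** Choose q and r with (q−d)^r > |X|, and stop at i = r. Since a₀ ≤ |X|, (1) gives a_r = b_r = 0. Also |L| ≤ q|X|. Let λ be the least positive integer with 2^λ > |X|.

- For d = 2, take q = 4 and r = λ. A ball of radius r in G[Y] has at most 2r + 1 vertices. So |V(R_r)| ≤ (8λ+5)|X| = O(α log α).
- For d ≥ 3, take r = ⌈√λ⌉ and q = d + 2^r. A ball of radius r has at most d^{r+1} vertices. So |V(R_r)| ≤ (1 + q·d^{r+1})|X| = α·2^{O(√log α)}.

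### Iteration and running time

One pass thus gives a valid pair whose residual graph has at most f_d(α(G)) vertices. If (C,I) is valid for G and (C′,I′) is valid for its residual graph, then (C ∪ C′, I ∪ I′) is valid for G by definition. Repeat until a pass removes nothing. The final graph R then has at most f_d(α(R)) vertices.

As usual, we first put the isolated vertices into I, so that n ≤ 2m. There are at most n + 1 passes. For d ≤ 1, a pass computes O(n) matchings, each in time O(√n·m). For d ≥ 2, a pass applies Lemma 3 O(log n) times, each in time O(nm) by augmenting paths. In both cases the total is O(n^{5/2}m). ∎

## 3. A graph whose minimum solutions cover many vertices

From now on d ≥ 2. We write [s] = {1,…,s}.

**Lemma 4.** Let t ≥ 3 and s = 1 + (d−1) + … + (d−1)^{t−1}. In time polynomial in s^t one can construct a graph H and a set U ⊆ V(H) such that

$$\alpha(H)=3s^t-1,\qquad |U|=s^{t+1},$$

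and every vertex of U lies in some minimum solution of H.

*Proof.* Note that s ≥ t ≥ 3.

**Capacities.** We build a graph in which each vertex v has a capacity c(v) ∈ {0,…,d}. Given a set D, call its vertices *deleted* and all others *kept*. Call D *feasible* if each kept vertex v has at most c(v) kept neighbours.

The graph H is obtained by attaching d − c(v) pendant leaves to each v. Every feasible set is a solution of H. Conversely, replacing each pendant leaf in a solution of H by its neighbour gives a feasible set that is no larger. So minimum feasible sets are minimum solutions of H, and it suffices to study them.

**Construction.** Let T be the rooted tree with levels 0,…,t+1 in which the root has one child and every vertex on levels 1,…,t has d − 1 children. Levels 1,…,t contain s vertices in total. For d = 2, T is a path.

A *point* is an element of [s]^t. An *i-line* is a set of s points that agree in all coordinates except the i-th. There are three kinds of vertices.

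- *Tree vertices.* For each point p, take a copy T_p of T, with vertices (p,v). Its root has capacity 0, its level-1 vertex has capacity d − 1, and its other vertices have capacity d.
- *Hubs.* For each i ∈ [t], each i-line ℓ and each v on level i, add a vertex h(ℓ,v) of capacity 1, adjacent to (p,v) for all p ∈ ℓ. We call it a hub of ℓ. There are s·s^{t−1} = s^t hubs.
- *Selectors.* For each i ∈ [t], add a complete s-partite graph with classes Z(i,1),…,Z(i,s), each of size s^{t−i}. These vertices have capacity 0. Join all of Z(i,a) to the root of T_p whenever p_i = a.

Let U be the set of tree vertices on levels 1,…,t. Then |U| = s^{t+1}, and each vertex of U is adjacent to exactly one hub. Deleting all but one class for each i uses Σ_i (s−1)s^{t−i} = s^t − 1 selectors.

The idea is as follows. Once s − 1 neighbours of a hub are deleted, we may keep the hub and delete a child of its last neighbour instead. Deletions can therefore move to any level at no cost. The selectors prevent any net saving.

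**Types.** Given w ∈ {0,1,…,s}^t, say that a point p has *type* i ∈ {0,…,t} if

$$p_j=w_j\ \text{ for all } j\le i,\qquad p_j\ne w_j\ \text{ for all } j>i .$$

A point has at most one type, and may have none. If an i-line contains a point of type i, then all its other points have type i − 1.

**Upper bound.** Choose w ∈ [s]^t and a root-to-leaf path v₀,…,v_{t+1} in T. Delete:

1. all classes Z(i,a) with a ≠ w_i;
2. for each point p, the vertex (p,v₁) if p has type 0, and the root (p,v₀) otherwise;
3. all hubs, except that for each point p of type i ≥ 1 we keep the hub adjacent to (p,v_i) and delete (p,v_{i+1}) instead.

This deletes (s^t − 1) + s^t + s^t vertices. Note that (p,v_{i+1}) is deleted for every p of type i ≥ 0. We check the kept vertices.

- A kept root belongs to a point of type 0, so its child and its adjacent selectors are deleted. It follows that kept selectors have no kept neighbours either.
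- A kept hub has the form h(ℓ,v_i), where ℓ contains a point p of type i. The other points of ℓ have type i − 1, so its only kept neighbour is (p,v_i).
- Let (p,v) be a kept vertex on level i ∈ [t]. If its hub is kept, then by the previous item v = v_i and p has type i, so one of its children is deleted. Hence at most d − 1 vertices among its hub and children are kept. If i = 1, its parent is deleted as well. So its capacity is respected.
- A vertex on level t + 1 has only one neighbour.

Thus the set is feasible. It contains any prescribed (p,v) ∈ U: if v is on level i, choose the path through v, and choose w so that p has type i − 1.

**Lower bound.** Let D be any feasible set. For each i, at most one class Z(i,a) contains a kept vertex. Put w_i = a if there is such a class, and w_i = 0 otherwise. Types now refer to this w.

If w has a zero coordinate, let j be the first one and put e = s^{t−j}. Otherwise put e = 0. Then D contains at least s^t − 1 + e selectors. Since there are s^t hubs, the bound |D| ≥ 3s^t − 1 will follow from

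$$\#\{\text{deleted tree vertices}\}\ \ge\ s^t+\#\{\text{kept hubs}\}-e. \tag{2}$$

We first *reserve* some deleted tree vertices.

(a) For each point p, reserve the root of T_p if it is deleted. Otherwise reserve the level-1 vertex, which must then be deleted. In this second case p has type 0, because a kept root has no kept adjacent selector.

(b) For each point p of type i ≥ 1 whose i-line ℓ has a kept hub, reserve one deleted non-root vertex of T_p on level i − 1, i or i + 1. To see that one exists, let h(ℓ,v) be a kept hub. If none existed, then (p,v), its hub, its d − 1 children and (for i ≥ 2) its parent would all be kept. This exceeds the capacity of (p,v).

The reserved vertices are distinct, and they have the following property.

> (∗) Each T_p has at most one reserved non-root vertex. If this vertex is on level i, then p has type i − 1, i or i + 1.

Step (a) accounts for the term s^t in (2). Now let ℓ be an i-line with μ ≥ 1 kept hubs. These hubs have at least μ(s−1) deleted neighbours, all on level i of the trees T_p with p ∈ ℓ. By (∗), at most s of these neighbours are reserved.

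Credit the unreserved ones to ℓ. There are at least μ − 1 of them. This is trivial for μ = 1, and for μ ≥ 2 we have μ(s−1) − s ≥ μ − 1 because s ≥ 3. There are three cases.

- *ℓ contains a point p of type i.* Also credit to ℓ the vertex reserved for p in (b). Then ℓ receives at least μ vertices.
- *ℓ contains no point of type i or i − 1.* At most one point of ℓ has type i + 1, since that requires p_i = w_i. By (∗), at most one of the neighbours is reserved. So ℓ receives at least μ(s−1) − 1 ≥ μ vertices.
- *ℓ contains a point of type i − 1 but none of type i.* Then w₁,…,w_{i−1} are nonzero. Also w_i = 0, since otherwise changing that point's i-th coordinate to w_i would give a point of type i. So i = j, and the first j − 1 coordinates of ℓ are determined. There are at most s^{t−j} = e such lines, and each falls short of μ by at most one.

No vertex is counted twice, because a tree vertex is adjacent to at most one hub. This proves (2), and hence the lemma. ∎

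## 4. Proof of Theorem 2

If P = NP, compute a minimum solution C and put I = V∖C.

Conversely, suppose the algorithm exists. For any graph G, the set W = C ∪ V(R) contains a minimum solution of G. Since α(G) = |C| + α(R) and g ≥ 1 is nondecreasing,

$$|W|\le \alpha(G)\,g(\alpha(G)). \tag{3}$$

Call a vertex set *sparse* if it induces a graph of maximum degree at most d. Sparse sets are the complements of solutions. Let β(F) = |V(F)| − α(F) be the largest size of a sparse set in a graph F.

### Discarding one instance from a list

Take H and U from Lemma 4. Suppose we are given graphs F_u, one for each u ∈ U, all with β(F_u) > 2d. Let N be their total number of vertices, and let β* = max_u β(F_u).

Form G from the disjoint union of the graphs F_u and N copies of H by adding:

- all edges between F_u and F_{u′}, for u ≠ u′;
- all edges between F_u and the N copies of the vertex u, for each u ∈ U.

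**Claim.** Every minimum solution of G contains all N copies of some u with β(F_u) = β*.

*Proof.* A sparse set has at most β(H) vertices in each copy of H. If it meets two different graphs F_u and F_{u′}, then it has at most d vertices in F_u and at most d in all the other given graphs together. Since β* > 2d, it follows that β(G) ≤ Nβ(H) + β*.

This bound is attained. Choose u with β(F_u) = β*. Take a maximum sparse set of F_u and, in each copy of H, the complement of a minimum solution containing u.

So every maximum sparse set of G has β* > 2d vertices in a single F_u. It therefore contains no copy of u. ∎

We have α(G) ≤ Nα(H) + N = 3s^tN. Suppose that

$$s>3\,g(\alpha(G)). \tag{4}$$

Then (3) gives |W| < s^{t+1}N = |U|·N. So W misses a copy of some u′ ∈ U, and we can find such a u′. Applying the Claim to a minimum solution inside W gives some u ≠ u′ with β(F_u) = β*. Thus **F_{u′} can be discarded without changing the maximum β\*.**

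### Solving SAT

Given |U| Boolean formulas, use [7] to translate them into questions "is β(F_u) ≥ k_u?". Adding an isolated vertex raises β by one. So we may arrange that all thresholds k_u are equal and that all β(F_u) exceed 2d. The procedure above then discards one formula while preserving whether the list contains a satisfiable formula.

To decide a formula φ, start with the list (φ). For each variable in turn, replace every formula in the list by its two restrictions. Then, while the list has at least |U| members, apply the procedure to any |U| of them. The list never exceeds 2|U| members. At the end all its members are constants, and φ is satisfiable exactly when one of them is true.

If g is constant, fix t with s > 3g. Then (4) holds, H is a fixed graph, and the algorithm runs in polynomial time. This already shows that X(d) implies P = NP.

For general g, take the least t ≥ 3 with s^t ≥ |φ|, where s depends on t as in Lemma 4. Increasing t by one multiplies s by at most d, so s^t = |φ|^{O(1)}. The algorithm therefore still runs in polynomial time. Every graph G that it builds satisfies |φ| ≤ α(H) ≤ α(G) ≤ |φ|^{O(1)}, so log α(G) = Θ(t log s).

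- For d = 2 we have s = t, so s = Θ(log α(G) / log log α(G)).
- For d ≥ 3 we have log s = Θ(t), so s = 2^{Θ(√log α(G))}.

In both cases (4) holds for all sufficiently long φ. Hence P = NP. ∎

## 5. The error in the original proof

The sets C and I of a *d-bounded decomposition* [10, Definition 2] satisfy:

1. every vertex of I, and every neighbour of I outside C, has degree at most d in G − C;
2. the vertices of C are the centres of disjoint stars, each with d + 1 leaves in I.

Theorem 4 of [10] implies that such sets exist, with I ≠ ∅, whenever n > (d³ + 4d² + 5d + 3)α(G). This is false, with no complexity assumption.

**Proposition 5.** For d ≥ 2 and r ≥ d + 3, there is a graph with n > r² and α ≤ 2r in which conditions 1 and 2 force I = ∅.

*Proof.* Take r disjoint paths, each with one vertex on each of the levels 0,…,r. Make level 0 a clique. For each i ∈ [r], add a hub h_i adjacent to all of level i. Add pendant leaves so that each path vertex on levels 1,…,r has degree exactly d + 1. The clique and the hubs form a solution of size 2r.

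Suppose C and I satisfy conditions 1 and 2. No pendant leaf is in C. If a vertex on level i ≥ 1 were in C, its star would use all its neighbours, including h_i. Then h_i ∈ I, and no other vertex on level i is in C. So h_i would have degree r − 1 > d in G − C, contradicting condition 1.

If a clique vertex were in I, then at most d + 1 clique vertices would lie outside C, and so at least two would lie in C. Their stars would need at least 2d > d + 1 leaves in the clique, which is impossible. So the clique avoids I, and by condition 2 it also avoids C.

Thus C contains only hubs, and all vertices on level 0 have degree greater than d in G − C. Suppose this holds for level i − 1. Then level i avoids I, so h_i ∉ C, and so it holds for level i too. By induction C = ∅ and all path vertices have degree greater than d. Every vertex is adjacent to a path vertex, so I = ∅. ∎

The faulty step is the inclusion N_{I′}(B) ⊆ N(Y_i) ∩ I′ in the proof of [10, Lemma 9]. A vertex removed from I′ in an earlier round can acquire degree greater than d when one of its neighbours later leaves C′. Its neighbours in I′ then become bad, although they need not be adjacent to Y_i. This spreading is why M_i in Section 2 is bounded by balls of radius i rather than radius 1. For d ≤ 1 the distinction disappears.

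**Scope.** Theorem 2 concerns valid pairs, which is what X(d) asserts. It does not exclude linear-vertex kernels that transform the instance in other ways, and I have not examined the kernel of [2]. For d ≥ 3, the existence of a linear-vertex kernel is not established by [10], and I do not settle it here.
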